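\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The vertex of a typical Specht module]{Frobenius twists and the vertices of almost all Specht modules labelled by $p$-regular partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C30, Secondary 20C20, 20G10, 20G43}
\keywords{Specht module, vertex, defect group, Frobenius twist, strict polynomial functor}

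\begin{abstract}
Let $p$ be any prime. We give a condition on the hook lengths of a $p$-regular partition $\lambda$ which forces the vertices of the Specht module $S^\lambda$ to be the defect groups of its block. The proportion of $p$-regular partitions of $n$ that satisfy the condition tends to $1$. In characteristic $2$ it is satisfied whenever both components of the $2$-quotient of $\lambda$ are non-empty.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the vertex of a typical Specht module for the symmetric group $\S_n$, among those labelled by $p$-regular partitions.

\begin{theorem}\label{thm:almost}
Let $p$ be a prime. Consider the $p$-regular partitions $\lambda$ of $n$ for which the Specht module $S^\lambda$, in characteristic $p$, has a defect group of its block as a vertex. Their proportion among all $p$-regular partitions of $n$ tends to $1$ as $n\to\infty$.
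\end{theorem}

When $p=2$ the possible exceptions lie in a family that is easy to describe.

\begin{theorem}\label{thm:two}
Let $\lambda$ be a $2$-regular partition such that both components of its $2$-quotient are non-empty. Then, in characteristic $2$, the vertices of $S^\lambda$ are the defect groups of its block.
\end{theorem}

Here a \emph{vertex} of an indecomposable module for a finite group is a subgroup $Q$, minimal such that the module is a summand of a module induced from $Q$. Green \cite{Green} proved that vertices are $p$-groups, unique up to conjugacy, and that each lies in a defect group of the block of the module. A partition is \emph{$p$-regular} if no part occurs $p$ or more times. For such $\lambda$ the module $S^\lambda$ is absolutely indecomposable, and its vertices depend only on the characteristic of the field. If $\lambda$ has $p$-weight $w$ then the Sylow $p$-subgroups of $\S_{pw}$ are defect groups of its block. We use \cite{James,JK} as references for Specht modules, rim hooks, cores and quotients.

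Both theorems follow from a result about individual partitions. Suppose that $\lambda_k-\lambda_{k+1}\ge p$ for some $k$, and take the largest such $k$. We call $(\lambda_{k+1},\lambda_{k+2},\ldots)$ the \emph{tail} of $\lambda$. Let $h_i$ be the hook length of the box $(i,1)$.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $\lambda$ be a $p$-regular partition of $p$-weight $w$. Let $k$ be as above and let $f$ be the $p$-weight of the tail. Suppose that $h_1,\ldots,h_k$ are not all congruent modulo $p$.
\begin{enumerate}
\item[(i)] A vertex of $S^\lambda$ contains a Sylow $p$-subgroup of $\S_{p(w-f)}\times(\S_p)^f$.
\item[(ii)] If moreover
\begin{equation}\label{eq:criterion}
\prod_{\substack{1\le i\le k\\ h_i\equiv j \bmod p}}\Bigl(1+\frac{p}{h_i}\Bigr)>f
\qquad\text{for each $j\in\{0,\ldots,p-1\}$,}
\end{equation}
then $S^\lambda$ has a Sylow $p$-subgroup of $\S_{pw}$ as a vertex.
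\end{enumerate}
\end{theorem}

Condition \eqref{eq:criterion} is automatic if the tail is a $p$-core, and so in particular if every part of $\lambda$ is at least $p$. For instance, if $\mu$ is a $p$-regular partition of $m$ with at least two parts then $S^{p\mu}$ has a Sylow $p$-subgroup of $\S_{pm}$ as a vertex.

The proof makes the endomorphism algebra of the restriction of $S^\lambda$ to $(\S_p)^w$ act on a cohomology group for the general linear group. In this representation we find a composition factor on which conjugation by $\S_w$ has no effect. Relative traces from proper subgroups then act on it as zero, and Higman's criterion applies.

We do not obtain the vertex of every Specht module. Some of the remaining cases are discussed in the last section.

\subsection*{Background}
By \cite{Green}, a module of height zero has a defect group as a vertex. This covers the Specht modules of weight less than $p$. Otherwise vertices have been found for partitions of special kinds. Hook partitions were treated by Murphy and Peel \cite{MurphyPeel} for $p=2$, and by Wildon \cite{WildonTwo} when $p$ does not divide $n$. Giannelli, Lim and Wildon \cite{GLW}, whose paper was the starting point for this one, proved that $S^{(mp-p,1^p)}$ has a Sylow vertex if $p$ is odd and $m-1$ is divisible by $p$ but not by $p^2$. Lim \cite{Lim} studied abelian vertices and found the vertex of $S^{(p^p)}$. The vertices of simple Specht modules are known from work of Hemmer \cite{Hemmer} and of Danz and Lim \cite{DanzLim}.

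Danz and Erdmann \cite{DanzErdmann} dealt with $S^{(n-2,2)}$ in characteristic $2$. For $n\equiv3$ mod $4$ a vertex is a Sylow $2$-subgroup of $\S_{n-5}\times\S_2\times\S_2$, which is smaller than a defect group. So the hypothesis on the $2$-quotient in Theorem~\ref{thm:two} cannot be dropped. Nor can $2$-regularity, because the vertex of $S^{(2,2)}$ has order $4$.

For general $\lambda$, Wildon \cite{WildonBound} showed that a vertex contains a Sylow $p$-subgroup of the group permuting the columns of equal length in a $\lambda$-tableau. Giannelli \cite{Giannelli} improved this bound. To our knowledge no earlier result, for any prime, gives the vertex for a positive proportion of the $p$-regular partitions.

Several of our tools are taken from other settings. Cha{\l}upnik \cite{Chalupnik} used rim hooks and the decomposition formula for Schur functors to compute extensions from Frobenius twists. Section~\ref{sec:twists} is close to his work, and to the ribbon combinatorics of Leclerc and Thibon \cite{LeclercThibon}. In Section~\ref{sec:column} we use the universal class of Friedlander and Suslin \cite{FS}, and we detect it on an infinitesimal one-parameter subgroup, following Suslin, Friedlander and Bendel \cite{SFB}.

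\subsection*{Outline}
Section~\ref{sec:deduce} derives Theorems~\ref{thm:almost} and~\ref{thm:two} from Theorem~\ref{thm:main}. The cohomology group is introduced in Section~\ref{sec:twists} and related to vertices in Section~\ref{sec:vertices}. Sections~\ref{sec:column} and~\ref{sec:tail} construct the submodules and quotients of it that we need. These are combined in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}. Section~\ref{sec:problems} contains open problems.

\section{Proof of Theorems~\ref{thm:almost} and~\ref{thm:two} from Theorem~\ref{thm:main}}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
A $2$-regular partition in which all differences $\lambda_i-\lambda_{i+1}$ are at most $1$ is a staircase, and so a $2$-core. Hence $k$ exists and $f=0$. Display the beta-numbers $h_i$ on an abacus. In passing to the $2$-core only the beads $h_1,\ldots,h_k$ move. By hypothesis beads move on both runners, so $h_1,\ldots,h_k$ do not all have the same parity. Theorem~\ref{thm:main} now applies.
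\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Fix $d$ and let $c(n)$ count the $p$-regular partitions of $n$ with all parts greater than $d$. The generating function $\prod_{i>d}(1-q^{pi})/(1-q^i)$ shows that $c(n)$ also counts the partitions of $n$ with parts in a fixed set having greatest common divisor $1$. By a theorem of Bateman and Erd\H{o}s \cite{BatemanErdos}, any such function satisfies $c(n+1)/c(n)\to1$. Let $m_i$ be the multiplicity of $i$ in a uniformly random $p$-regular partition of $n$. Given values of $m_1,\ldots,m_d$ are taken by $c(n-\sum im_i)$ partitions. So the distribution of $(m_1,\ldots,m_d)$ tends to the uniform distribution on $\{0,\ldots,p-1\}^d$.

Now let $m_1,m_2,\ldots$ be independent and uniform on $\{0,\ldots,p-1\}$. Almost surely there is a least $a\ge0$ with $m_{a+1}=\cdots=m_{a+p-1}=0$. The parts of size at most $a$ form the tail, and so determine $f$. Almost surely, also,
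\[(m_i,\ldots,m_{i+p})=(p-1,0,\ldots,0,1)\]
for a set of $i$ of positive lower density. The first column hook length of a row depends only on that row and the rows below it. Each occurrence of the displayed pattern gives rows with hook lengths $h,h+1,\ldots,h+p-2$ and $h+2p-1$, for some $h$. These represent every residue modulo $p$ and are at most $p(i+p)$. Hence, for each residue, the product of $1+p/h$ over the hook lengths $h$ of that residue diverges.

It follows that, with probability tending to $1$ as $d\to\infty$, the values $m_1,\ldots,m_d$ by themselves guarantee all the hypotheses of Theorem~\ref{thm:main}(ii). Together with the first paragraph this proves the theorem.
\end{proof}

\section{Frobenius twists and rim hooks}\label{sec:twists}

From now on $F$ is an algebraically closed field of characteristic $p$, and $\lambda$ is a $p$-regular partition of $n$ with $p$-core $\kappa$. We keep the notation $w$, $k$, $f$, $h_i$ and assume that $h_1,\ldots,h_k$ are not all congruent. In particular $k\ge2$.

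\subsection{Polynomial functors}
Let $V=F^n$, with basis $e_1,\ldots,e_n$. Let $G=\mathrm{GL}(V)$ and let $B$ be the lower triangular subgroup. Let $R=\langle e_{k+1},\ldots,e_n\rangle$ and let $P\ge B$ be its stabilizer. A weight $\xi\in\mathbb{Z}^n$ is regarded as a one-dimensional $B$-module, and $\varepsilon_i$ is the weight of $e_i$.

Evaluation on $V$ identifies strict polynomial functors of degree at most $n$ with polynomial $G$-modules, and preserves $\Ext$ groups \cite[\S3]{FS}. Without a superscript, $\Ext$ means the sum over all degrees. For functors $X_1,\ldots,X_m,Z$ the sum--diagonal adjunction gives
\begin{equation}\label{eq:adj}
\Ext(X_1\otimes\cdots\otimes X_m,Z)\cong\Ext\bigl(X_1\boxtimes\cdots\boxtimes X_m,\,Z(V_1\oplus\cdots\oplus V_m)\bigr),
\end{equation}
where the right side is computed among functors of $m$ variables. The same holds with the two arguments exchanged, and there is a K\"unneth formula for outer tensor products; see \cite[\S1]{FFSS}.

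Let $I=V^{(1)}$ be the Frobenius twist. Let $\nabla(\nu)$ and $\Delta(\nu)$ be the Schur and Weyl functors for a partition $\nu$. The \emph{multilinear part} of a functor of degree $d$ is its $(1^d)$-weight space; that of $\nabla(\nu)$ is $S^\nu$. By Kempf's vanishing theorem, $\Ext_G(Y,\nabla(\nu))=\Ext_B(Y,\nu)$ for every $G$-module $Y$.

\subsection{Straightening}
For a weight $\xi$ put $\beta_i(\xi)=\xi_i+n-i$.

\begin{lemma}\label{lemma:Bott}
Let $\xi=\nu\pm p\omega$, where $\nu$ is a partition and $\omega\in\{0,1\}^n$. Let $Y$ be a polynomial $G$-module. Suppose that the $\beta_i(\xi)$ are distinct and non-negative, and so are the beta-numbers of a partition $\mu$ in some order. Then
\[\Ext_B^*(Y,\xi)\cong\Ext_B^{*-s}(Y,\mu),\]
naturally in $Y$, where $s$ is the number of pairs $i<j$ with $\beta_i(\xi)<\beta_j(\xi)$. In all other cases $\Ext_B(Y,\xi)=0$.

If $\beta_i(\xi)>\beta_j(\xi)$ whenever $i\le k<j$, then the same statements hold for any $P$-submodule $Y$ of a polynomial $G$-module.
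\end{lemma}

\begin{proof}
We have $\beta_j-\beta_i<p$ for $i<j$, and this persists as we sort the $\beta_i$ by adjacent exchanges. Induce from $B$ to the $i$th minimal parabolic subgroup and use \cite[II.5.2--5.3]{Jantzen}. If $\beta_i=\beta_{i+1}$ then all derived functors vanish. If $0<\beta_{i+1}-\beta_i<p$ then only the first is non-zero, and it is the module induced from the weight with $\beta_i$ and $\beta_{i+1}$ exchanged. Under the last hypothesis the parabolic subgroups used all lie in $P$.

It remains to treat a dominant weight $\mu$ with $\mu_n<0$. By \cite[II.4.10]{Jantzen}, $\Ext_B(\gamma,\mu)=0$ unless $\gamma-\mu$ is a sum of positive roots, which forces $\gamma_n<0$. No weight $\gamma$ of $Y$ has this property.
\end{proof}

Let $\pi(\xi)\in\mathbb{Z}/2\mathbb{Z}$ count the pairs $i<j$ for which the least non-negative residue of $\beta_i(\xi)$ modulo $p$ exceeds that of $\beta_j(\xi)$. This depends only on $\xi$ modulo $p$. Each exchange in the proof above changes it, so $s\equiv\pi(\nu)-\pi(\mu)$ in Lemma~\ref{lemma:Bott}.

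We say that a graded space is \emph{built from} a list of graded spaces if it is obtained from them by successive long exact sequences. If the listed spaces all lie in degrees of one parity, then the connecting maps vanish. In that case the listed spaces are the factors of a filtration.

By an \emph{$m$-path} from $\nu$ to $\mu$ we mean a way to obtain $\mu$ from $\nu$ by removing $m$ rim $p$-hooks in succession. Its \emph{height} is the sum of their leg lengths.

\begin{proposition}\label{prop:paths}
Let $Y$ be a polynomial $G$-module and $\nu$ a partition.
\begin{enumerate}
\item[(i)] $\Ext_B(I^{\otimes m}\otimes Y,\nu)$ is built from the spaces $\Ext_B^{*-s}(Y,\mu)$, one for each $m$-path from $\nu$. Here $\mu$ is the end of the path and $s$ is its height. Moreover $s\equiv\pi(\nu)-\pi(\mu)$.
\item[(ii)] The same holds for $\Ext_B((R^{(1)})^{\otimes m}\otimes Y,\nu)$, using only the paths that leave the first $k$ rows unchanged.
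\end{enumerate}
\end{proposition}

\begin{proof}
Filter the first tensor factor by its weights $p\varepsilon_i$, where $i>k$ in case (ii). Apply Lemma~\ref{lemma:Bott} to $\nu-p\varepsilon_i$. Lowering a beta-number by $p$ removes a rim $p$-hook, whose leg length is the number of beta-numbers passed. Now use induction on $m$.
\end{proof}

Let $T_m=I^{\otimes m}\otimes V^{\otimes|\kappa|}$. For a partition $\nu$ with core $\kappa$ and weight $m$, define
\[A(\nu)=\Ext_G(T_m,\nabla(\nu)).\]
We write $A=A(\lambda)$. Since $V^{\otimes|\kappa|}$ is a projective functor, Proposition~\ref{prop:paths} shows that $A(\nu)$ lies in degrees of parity $\pi(\nu)-\pi(\kappa)$. Counting paths by the hook formula gives
\begin{equation}\label{eq:dim}
\dim A(\nu)=\dim S^\kappa\cdot m!\,/\,H(\nu),
\end{equation}
where $H(\nu)$ is the product of all hook lengths in the $p$-quotient of $\nu$.

\begin{corollary}\label{cor:onto}
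Let $\nu$ have core $\kappa$, and let $Z$ be a $B$-module whose weights all have the form $\nu\pm p\omega$ with $\omega\in\{0,1\}^n$. For every submodule $Z'$, the map $\Ext_B(T_m,Z)\to\Ext_B(T_m,Z/Z')$ is onto.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:Bott}, $\Ext_B(T_m,\xi)$ lies in degrees of parity $\pi(\nu)-\pi(\kappa)$ for every weight $\xi$ of $Z$.
\end{proof}

\section{Endomorphisms and vertices}\label{sec:vertices}

Let $K=(\S_p)^w\le\S_n$. Let $E\le K$ be generated by $w$ disjoint $p$-cycles, and embed $\S_w$ in $\S_n$ so that it permutes these cycles in the standard way. Put $\Omega=\{1,\ldots,w\}$ and
\[\E=\End_K(S^\lambda).\]
The group $\S_w$ acts on $\E$ by conjugation.

Let $\M(V_1,\ldots,V_w)$ be the part of $\nabla(\lambda)(V_1\oplus\cdots\oplus V_w\oplus F^{|\kappa|})$ that has degree $p$ in each $V_a$ and is multilinear in the last summand. Its multilinear part in all the variables is the $FK$-module $S^\lambda$. Since $\nabla(\lambda)$ is a quotient of $V^{\otimes n}$, the functor $\M$ is a quotient of a sum of copies of $V_1^{\otimes p}\boxtimes\cdots\boxtimes V_w^{\otimes p}$.

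\begin{lemma}\label{lemma:End}
Taking multilinear parts is an isomorphism $\End(\M)\cong\E$.
\end{lemma}

\begin{proof}
Let $\mathbf{Z}$ be a functor of degree $p$ in each variable, with multilinear part $Z$. We show that $\Hom(\M,\mathbf{Z})\to\Hom_K(S^\lambda,Z)$ is bijective. It is injective because $\M$ is generated by its multilinear part. Both sides are left exact in $\mathbf{Z}$. By taking an injective copresentation we may therefore assume that $\mathbf{Z}$ is a tensor product of symmetric powers of the variables.

By adjunction the map becomes $\Hom(\nabla(\lambda),\Sym^\alpha)\to\Hom_{\S_n}(S^\lambda,M^\alpha)$ for a composition $\alpha$ of $n$, where $M^\alpha$ is the Young permutation module. The left side is dual to a weight space of $\nabla(\lambda)$, so its dimension is the number of semistandard $\lambda$-tableaux of type $\alpha$. As $\lambda$ is $p$-regular, the right side has the same dimension by \cite[Theorem 13.13]{James}.
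\end{proof}

By \eqref{eq:adj} we have $A=\Ext(I^{\boxtimes w},\M)$. Thus $A$ is an $\E$-module. The algebra $\X=\Ext(I,I)^{\otimes w}$ acts through the first argument, and so commutes with $\E$. The group $\S_w$ acts on $A$ by permuting the factors $I$, compatibly with its action on $\E$. In particular it permutes the $\E$-submodules of $A$.

For $S\subseteq\Omega$ let $N_S$ be the image of the natural map
\[\Ext\bigl(I^{\boxtimes(\Omega\setminus S)},\Hom(I^{\boxtimes S},\M)\bigr)\longrightarrow A,\]
where $\Hom$ is taken in the variables indexed by $S$. By naturality, $N_S$ is an $\E$-submodule. The functor
\[\mathbf{H}_S(W)=\Hom\bigl(I^{\otimes S},\nabla(\lambda)(-\oplus W)\bigr)\]
represents $Z\mapsto\Hom(I^{\otimes S}\otimes Z,\nabla(\lambda))$. Hence $N_S$ consists of the classes
\begin{equation}\label{eq:NS}
\theta\circ(1\otimes y),\quad\text{where }\theta\in\Hom_G(I^{\otimes S}\otimes Z,\nabla(\lambda))\text{ and }y\in\Ext_G(T_{w-|S|},Z),
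\end{equation}
as $Z$ varies over polynomial modules. It suffices to take $Z=\mathbf{H}_S$ and the universal $\theta$.

\begin{lemma}\label{lemma:base}
If $e\in\E$ is a primitive idempotent with $eA\ne0$, then the $FK$-module $eS^\lambda$ has vertex $E$.
\end{lemma}

\begin{proof}
It suffices to show that $eS^\lambda$ is not projective over any of the $w$ factors $\S_p$, since a vertex inside $E$ must then contain all the $p$-cycles of $E$. Suppose it is projective over factor $a$.

Let $Z$ be the functor of $V_a$ obtained from $e\M$ by taking multilinear parts in the other variables. The natural map $V_a^{\otimes p}\otimes_{F\S_p}eS^\lambda\to Z$ is onto, and is bijective on multilinear parts. Its source is a summand of a sum of copies of $V_a^{\otimes p}$. Every non-zero subfunctor of such a sum has non-zero multilinear part. So the map is an isomorphism, and $\Ext(I,Z)=0$.

Let $\mathbf{Y}^j=\Ext^j(I,e\M)$, computed in the variable $V_a$. We have shown that these functors of the remaining variables have zero multilinear part. They are not all zero, because $eA\ne0$. Take $j$ maximal with $\mathbf{Y}^j\ne0$. The only simple functor of degree $p$ with zero multilinear part is $I$. So a simple quotient of $\mathbf{Y}^j$ has $I$ as its factor in some variable $V_b$.

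The category of functors of degree $p$ has global dimension $2p-2$ by \cite{Totaro}, and $\Ext^{2p-2}(I,I)\ne0$ by \cite[Theorem 4.5]{FS}. Hence $\Ext^{2p-2}(I,\mathbf{Y}^j)$, computed in $V_b$, is non-zero. This is the top corner term of a spectral sequence converging to $\Ext(I\boxtimes I,e\M)$, computed in $V_a$ and $V_b$. Therefore
\[\Ext_G^{j+2p-2}(I^{\otimes2}\otimes Y,\nabla(\lambda))\ne0\]
for some projective functor $Y$. But $\lambda$ is $p$-regular, so none of its rim $p$-hooks has leg length $p-1$. Every $2$-path from $\lambda$ thus has height at most $2p-3$. This contradicts Proposition~\ref{prop:paths}.
\end{proof}

For a composition factor $D$ of the $\E$-module $A$, define the subgroup
\[\Sigma(D)=\{\sigma\in\S_w:\text{$\sigma\phi\sigma^{-1}-\phi$ annihilates $D$ for all $\phi\in\E$}\}.\]
Note that if $\sigma$ acts as a scalar on an $\E$-submodule of $A$, then $\sigma\in\Sigma(D)$ for every composition factor $D$ of that submodule.

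\begin{proposition}\label{prop:criterion}
Let $D$ be a composition factor of $A$. A vertex of $S^\lambda$ contains a Sylow $p$-subgroup of $K\rtimes\Sigma(D)$.
\end{proposition}

\begin{proof}
Let $\mathfrak{m}$ be the annihilator of $D$ and choose a primitive idempotent $e\notin\mathfrak{m}$. Let $E'<E$. By Lemma~\ref{lemma:base} and Higman's criterion, $e$ does not lie in the ideal $\Tr_{E'}^K\End_{E'}(S^\lambda)$. By Rosenberg's lemma it does not lie in the sum of this ideal and $\mathfrak{m}$. So the ideal is contained in $\mathfrak{m}$.

Let $\overline{Q}$ be a Sylow $p$-subgroup of $\Sigma(D)$, and put $Q=E\rtimes\overline{Q}$ and $L=K\rtimes\overline{Q}$. For $Q'<Q$ and $\phi'\in\End_{Q'}(S^\lambda)$ let
\[\phi=\Tr_{Q'}^{KQ'}\phi'=\Tr_{Q'\cap E}^K\phi'.\]
Then $\Tr_{Q'}^L\phi'$ acts on $D$ as $|L:KQ'|\phi$. If $E\not\le Q'$ then $\phi\in\mathfrak{m}$. If $E\le Q'$ then $p$ divides $|L:KQ'|$. In both cases the trace annihilates $D$, so the identity is not a sum of such traces. Hence the restriction of $S^\lambda$ to $L$ has a summand with vertex $Q$, and $Q$ lies in a vertex of $S^\lambda$.
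\end{proof}

\section{Submodules on which a column group acts by the sign}\label{sec:column}

Write $\lambda=\lambda^0+p\eta$, where $0\le\lambda^0_i-\lambda^0_{i+1}<p$ for all $i$. Then $\eta$ is a partition with exactly $k$ parts. Put $g=|\eta|$. Choose $r<k$ with $h_r\not\equiv h_{r+1}$ mod $p$. Equivalently,
\begin{equation}\label{eq:row}
\lambda^0_r-\lambda^0_{r+1}\le p-2.
\end{equation}

Identify tabloids with entries $1,\ldots,g$ with the basis of $(V^{\otimes g})^*$ dual to the standard basis. Then $S^\eta=\Hom_B(V^{\otimes g},\eta)$. The polytabloid $e_t$ is the product, over the columns $C$ of $t$, of the maps $V^{\otimes C}\to\Lambda^{|C|}V\to(1^{|C|})$.

Twisting $v\in S^\eta$ and tensoring with $\nabla(\lambda^0)\to\lambda^0$ gives a $B$-map to $\lambda$. Let
\[\tilde v:I^{\otimes g}\otimes\nabla(\lambda^0)\to\nabla(\lambda)\]
be the corresponding $G$-map. Let $\hat v:I^{\otimes g}\otimes\Delta(\lambda^0)\to\nabla(\lambda)$ be its composite with the canonical map $\Delta(\lambda^0)\to\nabla(\lambda^0)$. Define an $\S_g$-equivariant map
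\[\iota:S^\eta\otimes A(\lambda^0)\to A,\qquad v\otimes y\mapsto\tilde v\circ(1\otimes y).\]

The main result of this section is as follows.

\begin{proposition}\label{prop:column}
Let $t$ be an $\eta$-tableau with first column $C_1$. Let $U$ be the $\E$-submodule of $A$ generated by $\iota(e_t\otimes A(\lambda^0))$. Then
\begin{enumerate}
\item[(i)] $\S_{C_1}$ acts on $U$ by the sign character;
\item[(ii)] $A=\sum_{\sigma\in\S_w}\X\sigma U$.
\end{enumerate}
\end{proposition}

Let $x\in\Ext^2(I,I)$ be the class of the exact sequence
\begin{equation}\label{eq:x}
0\to I\to\Sym^pV\to\Gamma^pV\to I\to0,
\end{equation}
in which $\Gamma^p$ is the divided power and the middle map is symmetrization. Let $x_a\in\X$ be $x$ in position $a$, and put $x_C=\sum_{a\in C}x_a$. We need three lemmas.

\begin{lemma}\label{lemma:iota}
The image of $\iota$ is an $\E$-submodule. Suppose that $C\subseteq\{1,\ldots,g\}$ and that $x_C$ annihilates $\iota(\sum_i v_i\otimes y_i)$, where the $y_i$ are linearly independent. Then $x_C\hat v_i=0$ for all $i$.
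\end{lemma}

\begin{proof}
Let $\mathbf{N}$ be the part of $\nabla(\lambda)(V\oplus W)$ of degree $pg$ in $V$. By \cite[Theorem II.4.11]{ABW} it has a filtration with factors $\nabla(\lambda/\nu)\boxtimes\nabla(\nu)$, one for each $\nu\subseteq\lambda$ of size $n-pg$. Let $\mathbf{N}''\subset\mathbf{N}'$ be the consecutive terms for $\nu=\lambda^0$. Recall that $\Ext(\Delta(\mu),\nabla(\nu))$ is $F$ in degree $0$ if $\mu=\nu$, and is zero otherwise. Hence
\[A(\lambda/\nu):=\Ext(I^{\otimes g},\nabla(\lambda/\nu))\cong\Ext(I^{\otimes g}\otimes\Delta(\nu),\nabla(\lambda)),\]
compatibly with $x_C$. By Proposition~\ref{prop:paths}, the dimension of this space in degree $s$ is the number of $g$-paths of height $s$ from $\lambda$ to $\nu$.

Removing a rim $p$-hook of leg length $0$ amounts to removing a box from $\eta$. So $A^0(\lambda/\nu)=0$ for $\nu\ne\lambda^0$, while $\dim A^0(\lambda/\lambda^0)=\dim S^\eta$. The map $v\mapsto\hat v$ is injective, as one sees on a highest weight vector of $\Delta(\lambda^0)$. It is therefore an isomorphism onto $A^0(\lambda/\lambda^0)$.

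Let $S=\{1,\ldots,g\}$. It follows that every map $I^{\otimes g}\to\mathbf{N}$ in the variable $V$ has image in $\mathbf{N}'$, and that $\mathbf{H}_S$ embeds in $A^0(\lambda/\lambda^0)\otimes\nabla(\lambda^0)$. The $\tilde v$ define a map $S^\eta\otimes\nabla(\lambda^0)\to\mathbf{H}_S$. Since $\End\nabla(\lambda^0)=F$, its composite with the embedding is $v\otimes z\mapsto\hat v\otimes z$. Hence it is an isomorphism, and the image of $\iota$ is the submodule $N_S$.

Now apply $\Ext(I^{\otimes g}\boxtimes T_{w-g},-)$. This takes $\mathbf{N}$ to $A$. It takes the factor for $\nu$ to $A(\lambda/\nu)\otimes A(\nu)$ if $\nu$ has core $\kappa$, and otherwise to zero. All these spaces lie in degrees of parity $\pi(\lambda)-\pi(\kappa)$. So $\mathbf{N}'$ is taken to a subspace $A'$ of $A$, and we get a map $A'\to A(\lambda/\lambda^0)\otimes A(\lambda^0)$ commuting with $x_C$. The class $\iota(v\otimes y)$ lies in $A'$ and is sent to $\hat v\otimes y$. This proves the second statement.
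\end{proof}

Let $\psi^C_{ij}$ send a tabloid to the sum of the tabloids obtained by moving one entry of $C$ from row $j$ to row $i$. We omit the superscript when $C=\{1,\ldots,g\}$. Recall that $\psi_{ij}$ annihilates $S^\eta$ for $i<j$.

\begin{lemma}\label{lemma:detect}
If $v\in S^\eta$ and $x_C\hat v=0$ then $\psi^C_{r,r+1}v=0$.
\end{lemma}

\begin{proof}
Let $u$ be the matrix unit sending $e_r$ to $e_{r+1}$. Let $H\le B$ be the Frobenius kernel of the corresponding root subgroup. Its modules are the $F[u]/(u^p)$-modules, and it acts trivially on $I$. The restriction of $x$ to $H$ lies in $H^2(H,F)\otimes\End_F(I)$ and is invariant under the diagonal torus. As $H^2(H,F)$ is one-dimensional of weight $p(\varepsilon_r-\varepsilon_{r+1})$, this restriction has the form $\zeta\otimes u$.

We check that $\zeta\ne0$. Write $y=e_r$ and $z=e_{r+1}$. Over $H$, the sequence \eqref{eq:x} has as a direct summand
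\[0\to\langle z^p\rangle\to\langle y^{p-1}z,\ldots,yz^{p-1},z^p\rangle\to\langle y^{[p]},y^{[p-1]}z,\ldots,yz^{[p-1]}\rangle\to F\to0,\]
where square brackets denote divided powers. Both middle terms are free of rank one, so this extension is non-zero.

Let $Z$ be the $H$-submodule of $\Delta(\lambda^0)$ generated by a highest weight vector. By \eqref{eq:row}, $Z\cong F[u]/(u^d)$ with $1\le d<p$. Comparing the periodic resolutions shows that the surjection $q:Z\to F$ induces an isomorphism on $\Ext^2_H(-,F)$. So $q^*\zeta\ne0$.

Compose $x_C\hat v$ with $\nabla(\lambda)\to\lambda$, and restrict to the $H$-module $I^{\otimes g}\otimes Z$. Writing $u_a$ for $u$ in position $a$, we obtain
\[q^*\zeta\otimes\Bigl(v\circ\sum_{a\in C}u_a\Bigr)=q^*\zeta\otimes\psi^C_{r,r+1}v\in\Ext^2_H(Z,F)\otimes(I^{\otimes g})^*.\]
The lemma follows.
\end{proof}

\begin{lemma}\label{lemma:sign}
Suppose that $v\in S^\eta$ and $\psi^C_{r,r+1}v=0$ for every column $C$ of $t$. Then $\S_{C_1}$ acts on $v$ by the sign character.
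\end{lemma}

\begin{proof}
Taking commutators with $\psi_{ir}$ and $\psi_{r+1,j}$ gives $\psi^C_{ij}v=0$ whenever $i\le r<j$. Split $v$ into components according to the number of entries of each column $C$ in each row. Each component satisfies the same equations. Let $v'$ be a non-zero component.

Suppose that, in the tabloids of $v'$, the set $C$ meets some row $j>r$. Then it meets every row $i\le r$. For otherwise each tabloid in $\psi^C_{ij}v'$ would arise from only one tabloid of $v'$, and in only one way, so nothing could cancel. Thus every column $C$ has at least $\min(r,|C|)$ entries in the first $r$ rows. These lower bounds add up to $\eta_1+\cdots+\eta_r$, so all are attained. Since $|C_1|=k>r$, it follows that $C_1$ has exactly one entry in each of the first $r$ rows, and has at least one entry below them.

Let $T$ be a tabloid of this type, with $a\in C_1$ in row $i\le r$ and $b\in C_1$ in row $j>r$. Move $b$ up to row $i$. The coefficient of the resulting tabloid in $\psi^{C_1}_{ij}v'$ is the sum of the coefficients of $T$ and $(a,b)T$ in $v'$. So exchanging an upper and a lower entry of $C_1$ negates the coefficient. An exchange of two upper entries, or of two lower entries, can be achieved by three exchanges of this kind. Hence every transposition in $\S_{C_1}$ negates $v'$.
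\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:column}]
(i) Let $C$ be a column of $t$, of length $j$. In the positions $C$, the map $\tilde e_t$ factors through
\[I^{\otimes C}\xrightarrow{\ \alpha\ }\Lambda^jI\xrightarrow{\ \alpha'\ }\nabla(p,\ldots,p),\]
where the last partition has $j$ parts. Regard $x$ as an element of $H^2(G,\mathfrak{gl}(V)^{(1)})$. The Lie algebra actions on $V^{\otimes C}$ and $\Lambda^jV$ take it to $x_C$ and to a class $x'\in\Ext^2(\Lambda^jI,\Lambda^jI)$, with $\alpha x_C=x'\alpha$. But $\Lambda^jI$ is simple of highest weight $(p,\ldots,p)$, so $\Ext^2(\Lambda^jI,\nabla(p,\ldots,p))=0$. Hence $\alpha'\alpha x_C=0$.

Thus $x_C$ annihilates the generators of $U$. It commutes with $\E$, so it annihilates $U$. By Lemma~\ref{lemma:iota}, $U$ lies in the image of $\iota$. Lemmas~\ref{lemma:iota}, \ref{lemma:detect} and~\ref{lemma:sign}, applied in turn, now prove (i).

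(ii) Let $\nu$ have core $\kappa$ and weight $m-j$. Apply Corollary~\ref{cor:onto} to the surjection of $B$-modules $\Lambda^jI\otimes\nu\to\nu+p(1^j)$. We find that
\[\Ext_G(T_m,\Lambda^jI\otimes\nabla(\nu))\to A(\nu+p(1^j))\]
is onto. Expand the left side by adjunction and the K\"unneth formula. The terms that pair a factor $V$ of $T_m$ with $\Lambda^jI$ vanish, because all weights of $\Lambda^jI$ are divisible by $p$. What remains is
\[\bigoplus_{|C|=j}\Ext(I^{\otimes C},\Lambda^jI)\otimes A(\nu).\]
By \eqref{eq:adj}, $\Ext(I^{\otimes C},\Lambda^jI)$ is generated by $\alpha$ over $\Ext(I,I)^{\otimes C}$. Starting with $\nu=\lambda^0$ and adding the columns of $\eta$ one at a time gives (ii).
\end{proof}

\section{Quotients defined by the tail}\label{sec:tail}

Let $\nu$ have core $\kappa$ and weight $m$, and let $J\subseteq\{1,\ldots,m\}$. Let $T_m^J$ be the $P$-submodule of $T_m$ obtained by replacing $I$ with $R^{(1)}$ in the positions $J$. Put $A_J(\nu)=\Ext_B(T_m^J,\nu)$, and let $\rho_J:A(\nu)\to A_J(\nu)$ be the restriction map. By Proposition~\ref{prop:paths}(ii), $A_J(\nu)$ lies in degrees of parity $\pi(\nu)-\pi(\kappa)$, and
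\begin{equation}\label{eq:dimJ}
\dim A_J(\nu)=\sum\dim A(\mu).
\end{equation}
The sum is over the $|J|$-paths from $\nu$ that leave the first $k$ rows unchanged, and $\mu$ is the end of the path. We write $A_J=A_J(\lambda)$.

\begin{lemma}\label{lemma:rho}
The map $\rho_J:A(\nu)\to A_J(\nu)$ is onto.
\end{lemma}

\begin{proof}
We use induction on $|J|$. Let $b\in J$. The map $\rho_{\{b\}}$ is onto by Corollary~\ref{cor:onto}, applied to $I^*\otimes\nu\to(R^{(1)})^*\otimes\nu$. To study $A_{\{b\}}(\nu)\to A_J(\nu)$, filter the factor $R^{(1)}$ in position $b$ by weights. By parity this gives filtrations of both spaces. By Lemma~\ref{lemma:Bott}, the maps between their non-zero factors are the maps $\rho_{J\setminus\{b\}}$ for partitions of weight $m-1$. These are onto by induction.
\end{proof}

\begin{proposition}\label{prop:tail}
For $J\subseteq\Omega$, the kernel of $\rho_J:A\to A_J$ is $\sum_{b\in J}N_{\{b\}}$. It is stable under $\E$ and under $\X$.
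\end{proposition}

\begin{proof}
Let $\overline{V}=V/R$. First suppose that $J=\{b\}$. By the maximality of $k$, the weight $\lambda-p\varepsilon_i$ is not a partition if $i>k$. So Lemma~\ref{lemma:Bott} gives $\Hom_B(R^{(1)}\otimes Z,\lambda)=0$ for every polynomial $G$-module $Z$. By \eqref{eq:NS}, $N_{\{b\}}\subseteq\ker\rho_{\{b\}}$.

Conversely, $\ker\rho_{\{b\}}$ is the image of $\Ext_B(\overline{V}^{(1)}\otimes T_{w-1},\lambda)$. Let $\nu=\lambda-p(1^k)$, which is a partition. The perfect pairing $\overline{V}\otimes\Lambda^{k-1}\overline{V}\to(1^k)$ identifies this group with $\Ext_B(T_{w-1},\Lambda^{k-1}\overline{V}^{(1)}\otimes\nu)$. By Corollary~\ref{cor:onto}, it is a quotient of $\Ext_G(T_{w-1},Z)$, where $Z=\Lambda^{k-1}I\otimes\nabla(\nu)$. The resulting map to $A$ is $y\mapsto\theta\circ(1\otimes y)$, where $\theta$ is the multiplication map $I\otimes Z\to\Lambda^kI\otimes\nabla(\nu)\to\nabla(\lambda)$. Hence $\ker\rho_{\{b\}}=N_{\{b\}}$.

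Now let $J$ be arbitrary and let $b\notin J$. The kernel of $A_J\to A_{J\cup\{b\}}$ is the image of the second group in
\[\Ext_B(\overline{V}^{(1)}\otimes T_{w-1},\lambda)\longrightarrow\Ext_B(\overline{V}^{(1)}\otimes T_{w-1}^J,\lambda).\]
Since $\lambda_k-\lambda_{k+1}\ge p$, the last part of Lemma~\ref{lemma:Bott} applies to $\lambda-p\varepsilon_i$ for $i\le k$. Filter $\overline{V}^{(1)}$ by weights. As in the proof of Lemma~\ref{lemma:rho}, both groups are filtered and the maps on the factors are maps $\rho_J$. So the displayed map is onto. Therefore $\ker\rho_{J\cup\{b\}}=\ker\rho_J+\ker\rho_{\{b\}}$.

This gives the formula for the kernel, and with it stability under $\E$. Finally, an extension of functors representing a class in $\Ext(I,I)$ may be evaluated on the inclusion of $P$-modules $R\subseteq V$. So $\X$ acts on $A_J$, and $\rho_J$ is $\X$-linear.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

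By Section~\ref{sec:tail}, each $A_J$ is a quotient $\E$-module of $A$. Let $\lambda^\flat$ be obtained from $\lambda$ by replacing the tail with its $p$-core. It has weight $w-f\ge k\ge2$. Every $f$-path from $\lambda$ that leaves the first $k$ rows unchanged ends at $\lambda^\flat$.

\begin{lemma}\label{lemma:vanish}
If $Y$ is a polynomial $G$-module then
\[\Ext_B\bigl((R^{(1)})^{\otimes f}\otimes\Lambda^{k+1}I\otimes Y,\lambda\bigr)=0.\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:paths}(ii), and then filter $\Lambda^{k+1}I$ by weights. The space is built from shifts of the spaces $\Ext_B(Y,\lambda^\flat-p\omega)$, where $\omega\in\{0,1\}^n$ has $k+1$ non-zero entries. Let $i$ be the last position with $\omega_i=1$, so $i>k$. The rows of $\lambda^\flat$ below row $k$ form a core. Hence $\beta_i(\lambda^\flat)-p$ is either negative or equal to $\beta_j(\lambda^\flat)$ for some $j>i$. In either case the space vanishes by Lemma~\ref{lemma:Bott}.
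\end{proof}

\begin{proposition}\label{prop:link}
If $|J|=f$ and $D$ is a composition factor of $A_J$, then $\S_{\Omega\setminus J}\le\Sigma(D)$.
\end{proposition}

\begin{proof}
Since $\X$ acts on $A_J$ and commutes with $\E$, Proposition~\ref{prop:column}(ii) shows that $D$ occurs in $\rho_J(\sigma U)$ for some $\sigma\in\S_w$. Put $U'=\sigma U$ and $C=\sigma C_1$. By Proposition~\ref{prop:column}(i), $\S_C\le\Sigma(D)$. By \eqref{eq:NS}, $U'\subseteq N_{\{a\}}$ for each $a\in C$. As $\rho_J(U')\ne0$, Proposition~\ref{prop:tail} shows that $C\cap J=\varnothing$.

Let $b\notin C\cup J$, and let $z\in\sigma\iota(e_t\otimes A(\lambda^0))$. The class $z$ is pulled back along $I^{\otimes(C\cup\{b\})}\to\Lambda^kI\otimes I$. The composite of $1-\sum_{a\in C}(a,b)$ with this map factors through $\Lambda^{k+1}I$. Lemma~\ref{lemma:vanish} therefore gives the Garnir relation
\[\rho_J(z)=\sum_{a\in C}\rho_J\bigl((a,b)z\bigr).\]
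Such classes $z$ generate $U'$, so $\rho_J(U')\subseteq\sum_{a\in C}\rho_J((a,b)U')$. Hence $D$ occurs in $(a,b)U'$ for some $a\in C$. Then $\Sigma(D)$ contains the symmetric group on $(C\setminus\{a\})\cup\{b\}$. Since $|C|=k\ge2$, it contains $\S_{C\cup\{b\}}$. As $b$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $J\subseteq\Omega$ of size $f$. By \eqref{eq:dimJ}, $A_J\ne0$. Part (i) now follows from Propositions~\ref{prop:link} and~\ref{prop:criterion}. For (ii) we may assume that $f\ge1$, and it is enough to find a composition factor $D$ with $\Sigma(D)=\S_w$.

Let $b\in J$ and $J'=J\setminus\{b\}$. We first compare $\dim A_{J'}$ with $\dim A_J$. Each path counted in \eqref{eq:dimJ} for $J'$ extends uniquely to a path counted for $J$. Let $\mu$ be the end of the shorter path. Use the abacus on which $\lambda$ has beads $h_1,h_2,\ldots$. Then $\mu$ is obtained from $\lambda^\flat$ by moving a bead from $c-p$ to $c$, where $c\ge0$ is the first empty position on some runner $j$. This adds a box at the foot of the first column of the corresponding quotient component. The hook lengths in that column were $(h_i-c)/p$, for those $i\le k$ with $h_i\equiv j$. By \eqref{eq:dim} and \eqref{eq:criterion},
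\[\frac{\dim A(\mu)}{\dim A(\lambda^\flat)}=(w-f+1)\prod_{\substack{i\le k\\ h_i\equiv j}}\frac{h_i-c}{h_i-c+p}<\frac{w-f+1}{f}.\]
Summing over the paths gives
\begin{equation}\label{eq:ineq}
\dim A_{J'}<\frac{w-f+1}{f}\dim A_J.
\end{equation}

The $\E$-module $A_{J'}$ has the $w-f+1$ quotients $A_{J'\cup\{a\}}$, for $a\notin J'$. One of these is $A_J$. Call a composition factor of one of them \emph{$b$-isolated} if it occurs in none of the others. The quotients are permuted transitively by $\S_{\Omega\setminus J'}$. So in each of them the $b$-isolated factors, counted with multiplicity, have the same total dimension $d$. By definition $(w-f+1)d\le\dim A_{J'}$, and so $d<\frac1f\dim A_J$ by \eqref{eq:ineq}.

There are $f$ choices for $b$. Hence some composition factor $D$ of $A_J$ is not $b$-isolated for any $b\in J$. By Proposition~\ref{prop:link}, $\Sigma(D)$ contains $\S_{\Omega\setminus J}$. For each $b\in J$ it also contains the symmetric group on a set obtained from $\Omega\setminus J$ by replacing one element with $b$. Since $|\Omega\setminus J|\ge2$, these subgroups generate $\S_w$.

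By Proposition~\ref{prop:criterion}, a vertex of $S^\lambda$ contains a Sylow $p$-subgroup of $\S_p\wr\S_w$. This is a Sylow $p$-subgroup of $\S_{pw}$, and so a defect group of the block. It is therefore a vertex.
\end{proof}

\section{Open problems}\label{sec:problems}

\subsection*{Other partitions}
Condition \eqref{eq:criterion} was used only in the final dimension count, and we do not expect it to be sharp. We propose the following, which Theorem~\ref{thm:two} proves for $p=2$.

\begin{conjecture}
Let $\lambda$ have $p$-core $\kappa$, and suppose that $p$ is odd or $\lambda$ is $2$-regular. If the skew diagram $\lambda/\kappa$ is connected and the $p$-quotient of $\lambda$ has at least two non-empty components, then $S^\lambda$ has a defect group as a vertex.
\end{conjecture}

Our method needs $\eta$ to have at least two rows. So it says nothing about hook partitions, or about partitions whose successive differences are all less than $p$. In characteristic $2$ the $2$-regular case that remains is the following.

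\begin{problem}
Find the vertex of $S^\lambda$ in characteristic $2$ when $\lambda$ is $2$-regular and one component of its $2$-quotient is empty.
\end{problem}

\subsection*{Simple modules}
The $p$-regular partitions also label the simple modules $D^\lambda$. The parity arguments of Section~\ref{sec:twists} depend on Kempf's theorem, and we have no substitute for them when $S^\lambda$ is replaced with $D^\lambda$.

\begin{problem}
Does Theorem~\ref{thm:almost} hold for the simple modules $D^\lambda$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ABW} K. Akin, D. A. Buchsbaum and J. Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. \textbf{44} (1982), 207--278.

\bibitem{BatemanErdos} P. T. Bateman and P. Erd\H{o}s, \emph{Monotonicity of partition functions}, Mathematika \textbf{3} (1956), 1--14.

\bibitem{Chalupnik} M. Cha{\l}upnik, \emph{Extensions of Weyl and Schur functors}, Homology Homotopy Appl. \textbf{11} (2009), no.~2, 27--48.

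\bibitem{DanzErdmann} S. Danz and K. Erdmann, \emph{The vertices of a class of Specht modules and simple modules for symmetric groups in characteristic $2$}, Algebra Colloq. \textbf{19} (2012), 987--1016.

\bibitem{DanzLim} S. Danz and K. J. Lim, \emph{Signed Young modules and simple Specht modules}, Adv. Math. \textbf{307} (2017), 369--416.

\bibitem{FFSS} V. Franjou, E. M. Friedlander, A. Scorichenko and A. Suslin, \emph{General linear and functor cohomology over finite fields}, Ann. of Math. \textbf{150} (1999), 663--728.

\bibitem{FS} E. M. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem{Giannelli} E. Giannelli, \emph{A lower bound on the vertices of Specht modules for symmetric groups}, Arch. Math. \textbf{103} (2014), 1--9.

\bibitem{GLW} E. Giannelli, K. J. Lim and M. Wildon, \emph{Sylow subgroups of symmetric and alternating groups and the vertex of $S^{(kp-p,1^p)}$ in characteristic $p$}, J. Algebra \textbf{455} (2016), 358--385; arXiv:1411.3502.

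\bibitem{Green} J. A. Green, \emph{On the indecomposable representations of a finite group}, Math. Z. \textbf{70} (1959), 430--445.

\bibitem{Hemmer} D. J. Hemmer, \emph{Irreducible Specht modules are signed Young modules}, J. Algebra \textbf{305} (2006), 433--441.

\bibitem{James} G. D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{JK} G. D. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{LeclercThibon} B. Leclerc and J.-Y. Thibon, \emph{Littlewood--Richardson coefficients and Kazhdan--Lusztig polynomials}, Adv. Stud. Pure Math. \textbf{28} (2000), 155--220.

\bibitem{Lim} K. J. Lim, \emph{Specht modules with abelian vertices}, J. Algebraic Combin. \textbf{35} (2012), 157--171.

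\bibitem{MurphyPeel} G. M. Murphy and M. H. Peel, \emph{Vertices of Specht modules}, J. Algebra \textbf{86} (1984), 85--97.

\bibitem{SFB} A. Suslin, E. M. Friedlander and C. P. Bendel, \emph{Infinitesimal $1$-parameter subgroups and cohomology}, J. Amer. Math. Soc. \textbf{10} (1997), 693--728.

\bibitem{Totaro} B. Totaro, \emph{Projective resolutions of representations of $\mathrm{GL}(n)$}, J. Reine Angew. Math. \textbf{482} (1997), 1--13.

\bibitem{WildonTwo} M. Wildon, \emph{Two theorems on the vertices of Specht modules}, Arch. Math. \textbf{81} (2003), 505--511.

\bibitem{WildonBound} M. Wildon, \emph{Vertices of Specht modules and blocks of the symmetric group}, J. Algebra \textbf{323} (2010), 2243--2256.

\end{thebibliography}

\end{document}
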